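\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{hypothesis}[thm]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gea}{\ge_{\K}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ksat}[1]{\K^{#1\text{-sat}}}

\title[Superstability begins below the Hanf number]{Superstability in tame abstract elementary classes begins below the Hanf number}
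\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grossberg and Vasey proved that several definitions of superstability agree in tame abstract elementary classes (AECs), and asked whether a superstable class must already be superstable below the first Hanf number. We prove in ZFC that it must. We also remove the cardinal jump from their passage to solvability, obtaining an exact converse of the Shelah--Villaveces theorem for tame classes:

\begin{thm}
Let $\K$ be an $\LS(\K)$-tame AEC with a monster model which is superstable in some cardinal. Let $\sigma$ be the least such cardinal.
\begin{enumerate}
\item $\sigma<\beth_{(2^{\LS(\K)})^+}$.
\item For $\LS(\K)\le\mu<\lambda$, $\K$ is $(\lambda,\mu)$-solvable if and only if $\mu\ge\sigma$.
\end{enumerate}
\end{thm}

Both parts use a new equivalent of superstability, which only involves models of size $\LS(\K)$: types over Ehrenfeucht--Mostowski models have finite supports.
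\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A complete first-order theory $T$ which is stable on some tail of cardinals is stable from $2^{|T|}$ on \cite{shfo}. Thus the point at which superstable behavior starts is bounded in terms of the size of the language. This paper proves such a bound for tame abstract elementary classes (AECs).

Let $\K$ be an $\LS(\K)$-tame AEC with a monster model. Call $\K$ \emph{$\lambda$-superstable} if it is stable in $\lambda$ and has no long splitting chains in $\lambda$ (Definition \ref{ss-def}). Write $\sigma(\K)$ for the least such $\lambda\ge\LS(\K)$, and $\sigma(\K)=\infty$ if there is none. Put $h(\mu):=\beth_{(2^\mu)^+}$ and $H_1:=h(\LS(\K))$.

Grossberg and Vasey \cite{gv} compared this definition with five others, phrased in terms of good frames, limit models, superlimits, chains of saturated models, and solvability. For stable $\K$ they showed that if one of the six holds on a tail of cardinals then all do, and that if one holds on a tail starting below $H_1$ then all do \cite[Corollary 1.3]{gv}. They left open whether these two situations are the same, that is, whether $\sigma(\K)<\infty$ implies $\sigma(\K)<H_1$ \cite[Question 1.8]{gv}. They also raised the problem of comparing the least cardinals at which the definitions hold. We prove two theorems.

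\medskip

\textbf{Theorem \ref{hanf-thm}.} Let $\K$ be an $\LS(\K)$-tame AEC with a monster model. The following are equivalent: $\sigma(\K)<\infty$; $\K$ has finite supports (Definition \ref{fs-def}); $\sigma(\K)<H_1$.

\medskip

\textbf{Theorem \ref{solv-thm}.} Let $\K$ be an $\LS(\K)$-tame AEC with a monster model and let $\mu\ge\LS(\K)$. If $\K$ is $\mu$-superstable, then one blueprint of size $\mu$ witnesses that $\K$ is $(\lambda,\mu)$-solvable for every $\lambda>\mu$.

\medskip

Together with known implications, they give the following strengthening of the main corollary of \cite{gv}. The proof is in Section \ref{main-sec}.

\begin{cor}[Main Corollary]\label{main-cor}
Let $\K$ be an $\LS(\K)$-tame AEC with a monster model, and let $\sigma:=\sigma(\K)$. For $\lambda>\LS(\K)$, consider these statements:
\begin{itemize}
\item[$(1)_\lambda$] $\K$ is stable in $\lambda$ and has no long splitting chains in $\lambda$.
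\item[$(2)_\lambda$] Some skeleton of $\K_\lambda$ carries a good $\lambda$-frame.
\item[$(3)_\lambda$] Up to isomorphism, $\K$ has exactly one limit model of size $\lambda$.
\item[$(4)_\lambda$] $\K$ is stable in $\lambda$ and has a superlimit of size $\lambda$.
\item[$(5)_\lambda$] $\K$ is stable in some cardinal $\ge\LS(\K)$, and the $\lambda$-saturated models are closed under unions of chains.
\item[$(6)_\lambda$] $\K$ is $(\lambda,\mu)$-solvable for some $\mu$ with $\LS(\K)\le\mu<\lambda$.
\item[$(7)_\lambda$] $\K$ is stable in every cardinal $\ge\lambda$.
\end{itemize}
If one of them holds at one $\lambda>\LS(\K)$, then $\sigma<H_1$ and all seven hold at every $\lambda>\sigma$, with $\mu=\sigma$ in $(6)_\lambda$.

Moreover, each of $(1)_\lambda$ and $(3)_\lambda$ is equivalent to $\lambda\ge\sigma$, each of $(2)_\lambda$ and $(4)_\lambda$ implies $\lambda\ge\sigma$, and $(6)_\lambda$ is equivalent to $\lambda>\sigma$.
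\end{cor}

\begin{remark}
The seven thresholds in \cite[Corollary 1.3]{gv} can therefore all be taken to be $\sigma^+$, and the hypothesis may be checked at any cardinal, however large. In particular, an $\LS(\K)$-tame AEC with a monster model which is stable on a tail is stable on a tail starting below $H_1$.
\end{remark}

\begin{remark}
The comparison of least cardinals is not complete: we do not decide whether $(2)_\sigma$, $(4)_\sigma$ and $(5)_\sigma$ must hold. Nor do we claim that the bound $H_1$ is optimal. See Section \ref{future-sec}.
\end{remark}

Let us compare with earlier work. VanDieren and Vasey \cite{vv} showed that $(2)_\lambda$--$(5)_\lambda$ hold for $\lambda>\sigma$, and that $(3)_\lambda$ holds for $\lambda\ge\sigma$. Vasey \cite{vstab} proved that $(7)_\lambda$ implies $\sigma<\infty$, and his Lemma 4.12 yields that $(3)_\lambda$ implies $(1)_\lambda$. These parts of Corollary \ref{main-cor} are theirs. Vasey also introduced a cardinal $\lambda'(\K)$, which for superstable classes is $\sigma(\K)$. He obtained no bound on it in general. Under the extra hypothesis that splitting is continuous, he bounded it by $h(\lambda(\K))$, where $\lambda(\K)$ is the first stability cardinal. Leung \cite{leung} lowered many of the thresholds in \cite{gv}, again assuming continuity of splitting. Theorem \ref{hanf-thm} has no such hypothesis, and its bound depends only on $\LS(\K)$.

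As for solvability, Shelah and Villaveces showed that $(\lambda,\mu)$-solvability for some $\lambda>\mu$ gives $\mu$-superstability (Fact \ref{shvi}). The converse in \cite[Theorem 4.9]{gv} needs $\mu$ to be large and produces a blueprint of size $\beth_{\omega+2}(\mu)^+$. Vasey \cite[Section 5]{vsolv} proved that solvability transfers downward, but his upward transfer for tame classes still enlarges the blueprint. Leung \cite{leung} obtained $(\mu^+,\mu^+)$-solvability, where the blueprint is as large as the model it generates. Theorem \ref{solv-thm} keeps the size $\mu$, which is the best possible. For tame classes with a monster model, this determines the solvability spectrum above $\mu$, about which Shelah asks in \cite[Question N.4.4]{shaec}.

The obstacle to applying Morley's method to Question 1.8 of \cite{gv} is that a type over the union of a chain need not be determined by its restrictions to the members of the chain. A long splitting chain thus need not give a tree of types in the usual way. Instead, we extract a blueprint which remembers, for each model $M_j$ of the chain, a map pushing small submodels into $M_j$. Composing these maps, much as one iterates ultrapowers, gives each element of the union a finite support (Lemma \ref{key-lem}).

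Several ideas come from elsewhere. Controlling splitting by moving the indices of an Ehrenfeucht--Mostowski (EM) model goes back to Shelah \cite{sh394}. Lemma \ref{stable-lem} is his classical counting argument, and Lemma \ref{realize-lem} plays the role of the averages of Boney and Vasey \cite{bv}. Using Morley sequences to force the saturation of EM models is the strategy of \cite[Section 4]{gv}.

We assume the basics of AECs as in \cite{baldwin}. Good frames and skeletons, defined as in \cite[Section 2]{gv}, occur only through quoted results.

\section{Preliminaries}

The following is assumed in the rest of the paper.

\begin{hypothesis}
$\K$ is an AEC with a monster model $\sea$ (that is, with amalgamation, joint embedding and arbitrarily large models). We put $\kappa:=\LS(\K)$ and $\tau:=\tau(\K)$. The class $\K$ is $\kappa$-tame: distinct types over a model differ over a submodel of size $\kappa$.
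\end{hypothesis}

All models have size at least $\kappa$, embeddings between them are $\K$-embeddings, and types are Galois types. For sequences $\ba,\bb$ of any length, $\ba\equiv_A\bb$ means that an automorphism of $\sea$ fixing $A$ pointwise sends $\ba$ to $\bb$. We omit $A$ if it is empty. We use freely that saturation is model-homogeneity \cite[II.1.14]{shaec}: if $M$ is $\lambda$-saturated and $M_0\lea M$ has size less than $\lambda$, then each extension of $M_0$ of size at most $\lambda$ embeds into $M$ over $M_0$.

\subsection{Limit models and splitting}

An extension $N$ of $M$ is \emph{universal over $M$} if every extension of $M$ of size $\|M\|$ embeds into $N$ over $M$. It is then universal over every submodel of $M$. A \emph{universal chain} is an increasing chain in which $M_{i+1}$ is universal over $M_i$ for each $i$. A \emph{$(\lambda,\delta)$-limit (over $M_0$)} is the union of a universal chain $\seq{M_i:i<\delta}$ in $\K_\lambda$, where $\delta<\lambda^+$ is a limit ordinal.

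\begin{fact}[{see \cite[II.1.16]{shaec}, \cite[Chapter 10]{baldwin}}]\label{limit-fact}
Let $\K$ be stable in $\lambda\ge\kappa$.
\begin{enumerate}
\item If $\seq{M_i:i<\lambda}$ is increasing in $\K_\lambda$ and each $M_{i+1}$ realizes all types over $M_i$, then the union is universal over $M_0$.
\item There are $(\lambda,\delta)$-limits over each model in $\K_\lambda$, for each limit $\delta<\lambda^+$. Two limit models of size $\lambda$ whose lengths have the same cofinality are isomorphic.
\item If $\theta\in(\kappa,\lambda]$ is regular, the $(\lambda,\theta)$-limit is $\theta$-saturated.
\end{enumerate}
\end{fact}

For $M\lea N$, the type $\gtp(c/N)$ \emph{splits over $M$} if there are $N'$ with $M\lea N'\lea N$, an embedding $f:N'\to N$ fixing $M$, and a sequence $\bb$ from $N'$ with $c\bb\not\equiv cf(\bb)$. By tameness, we can take $\bb$ of length $\kappa$ and $N'$ of size $\|M\|$. So this agrees with $\lambda$-splitting whenever $\|M\|\le\lambda\le\|N\|$. Nonsplitting is preserved by enlarging $M$ and by shrinking $N$. The next properties are from \cite[Section 6]{tameone} and \cite[3.7]{vfork}.

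\begin{fact}\label{split-fact}
Let $M_0\lea M_1\lea N$, with $M_1$ universal over $M_0$.
\begin{enumerate}
\item (Uniqueness) Two types over $N$ which do not split over $M_0$ and agree on $M_1$ are equal.
\item (Transitivity) Let $M\lea M_0$. If $p\in\gS(N)$ does not split over $M_0$ and $p\rest M_1$ does not split over $M$, then $p$ does not split over $M$.
\item (Extension) If $\|N\|=\|M_0\|$, each type over $M_1$ which does not split over $M_0$ extends to such a type over $N$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1) and (2), put the witnesses to a failure, together with $M_0$, in a submodel of $N$ of size $\|M_0\|$. Embedding this submodel into $M_1$ over $M_0$ gives a failure inside $M_1$. For (3), pull the type back along an embedding of $N$ into $M_1$ over $M_0$.
\end{proof}

\subsection{Superstability}

\begin{defin}\label{ss-def}
For $\lambda\ge\kappa$, $\K$ has \emph{no long splitting chains in $\lambda$} if for each limit $\delta<\lambda^+$ and each universal chain $\seq{M_i:i<\delta}$ in $\K_\lambda$, each type over the union does not split over some $M_i$. If $\K$ is also stable in $\lambda$, it is \emph{$\lambda$-superstable}.
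\end{defin}

\begin{fact}\label{ss-fact}
Let $\K$ be $\mu$-superstable.
\begin{enumerate}
\item \cite[10.10]{vindep} $\K$ is $\lambda$-superstable for all $\lambda\ge\mu$.
\item \cite[Section 6]{vv} For $\lambda\ge\mu$, all limit models of size $\lambda$ are isomorphic.
\item \cite[Section 6]{vv} For $\lambda>\mu$, the class $\Ksat{\lambda}$ of $\lambda$-saturated models is an AEC with L\"owenheim--Skolem number $\lambda$, and there is a good $\lambda$-frame on its models of size $\lambda$.
\end{enumerate}
\end{fact}

The next lemma is essentially \cite[4.12]{vstab}.

\begin{lem}\label{vasey-lem}
Let $\delta$ be regular and let $\seq{M_i:i<\delta}$ be increasing with union $M$. Assume either that $\delta\le\kappa$ and $M$ is $\kappa^+$-saturated, or that $\delta>\kappa$ and each subchain of length $\omega$ has a $\kappa^+$-saturated union. Then each type over $M$ does not split over some $M_i$.

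Consequently, if $\K$ is stable in $\lambda>\kappa$ and the $(\lambda,\delta)$-limit is $\kappa^+$-saturated for all regular $\delta\le\kappa$, then $\K$ is $\lambda$-superstable.
\end{lem}
\begin{proof}
Suppose that $\gtp(c/M)$ splits over each $M_i$. Choose $\bb_i\equiv_{M_i}\bb_i'$ in $M$, of length $\kappa$, with $c\bb_i\not\equiv c\bb_i'$. If $\delta>\kappa$, pass to a subchain of length $\omega$ whose union contains the witnesses for its members. By saturation, some $c'$ in the union has the same type as $c$ over all the witnesses. If $c'\in M_i$, then $c\bb_i\equiv c'\bb_i\equiv c'\bb_i'\equiv c\bb_i'$, a contradiction.
\end{proof}

\subsection{Blueprints and solvability}

We write $\Upsilon_\mu[\K]$ for the set of EM blueprints for $\K$ with vocabulary of size at most $\mu$ \cite[IV.0.8]{shaec}. For such a $\Phi$ and a linear order $I$, $\EM(I,\Phi)$ is the $\tau(\Phi)$-structure generated by the indiscernibles $I$, and $\EM_\tau(I,\Phi)\in\K$ is its reduct. Our blueprints have enough constants for $\EM_\tau(\emptyset,\Phi)$ to be a model. An order embedding $\pi$ induces a map between EM models, also written $\pi$, which is both a $\tau(\Phi)$-embedding and a $\K$-embedding. Finite suborders are identified with their increasing enumerations.

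By the presentation theorem, each $M\in\K$ has \emph{Skolem functions}: $\kappa$ finitary functions, constants included, such that each subset closed under them is a $\lea$-submodel. If $M\lea N$, we extend them to $N$ by giving all other tuples a fixed value in $M$. Then $B\cap M\lea M$ for each closed $B\subseteq N$.

\begin{fact}[{Morley \cite{morley}; see \cite[VII.5]{shfo}}]\label{morley-fact}
Let $|\tau'|\le\mu$. For each $\alpha<(2^\mu)^+$, let $\mathcal A_\alpha$ be a $\tau'$-structure with a sequence of at least $\beth_\alpha$ distinct elements. Then there is $\Phi$, proper for linear orders and with vocabulary $\tau'$, such that for each $n<\omega$, $\EM(n,\Phi)$ is isomorphic, generators going to generators in order, to the substructure of some $\mathcal A_\alpha$ generated by an increasing $n$-tuple from its sequence.
\end{fact}

We say that $\Phi$ is \emph{extracted} from the $\mathcal A_\alpha$. If these are expansions of models in $\K$ with Skolem functions, then $\Phi\in\Upsilon_\mu[\K]$, because $\EM(I,\Phi)$ is the directed union of the $\EM(u,\Phi)$ for finite $u\subseteq I$. One structure with a sequence of length $h(\mu)$ is enough.

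A model $M\in\K_\lambda$ is \emph{superlimit} if each model of size $\lambda$ embeds properly into $M$, and the union of a chain of fewer than $\lambda^+$ copies of $M$ is a copy of $M$. If $\K$ is $\mu$-superstable and $\lambda>\mu$, then by Fact \ref{ss-fact}(3) the saturated model of size $\lambda$ exists and is superlimit. A blueprint $\Phi\in\Upsilon_\mu[\K]$ witnesses that $\K$ is \emph{$(\lambda,\mu)$-solvable} if $\EM_\tau(I,\Phi)$ is a superlimit of size $\lambda$ for every linear order $I$ of size $\lambda$.

\begin{fact}[\cite{shvi}, \cite{bgvv}]\label{shvi}
If $\kappa\le\mu<\lambda$ and $\K$ is $(\lambda,\mu)$-solvable, then $\K$ is $\mu$-superstable.
\end{fact}

\section{Finite supports and stability}

When a blueprint $\Phi$ is fixed, we write $N(I)$ for $\EM_\tau(I,\Phi)$.

\begin{defin}\label{fs-def}
A finite set $u\subseteq I$ \emph{supports} $\gtp(c/N(I))$ if $c\ba\equiv c\pi(\ba)$ whenever $u\subseteq J\subseteq I$, $\pi:J\to I$ is an order embedding fixing $u$ pointwise, and $\ba$ is any sequence from $N(J)$.

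We say that $\K$ \emph{has finite supports} if for all $\Phi\in\Upsilon_\kappa[\K]$ and all $I$ of size at most $\kappa$, each type over $N(I)$ is supported by a finite set.
\end{defin}

\begin{lem}\label{fs-lem}
If $\sigma(\K)<\infty$, then for every blueprint $\Phi$ and every linear order $I$, each type over $N(I)$ has a finite support.
\end{lem}
\begin{proof}
Take $\Lambda>\sigma(\K)+|\tau(\Phi)|+|I|$ and a $\Lambda$-saturated extension $P$ of $N(h(\Lambda))$. Extend the $\tau(\Phi)$-structure to $P$, and add $\Lambda$ Skolem functions for the AEC $\Ksat{\Lambda}$. Extract $\Psi$ using the sequence of indiscernibles, and put $P(J):=\EM_\tau(J,\Psi)$. The types in $\Psi$ extend those in $\Phi$, so $N(J)\subseteq P(J)$ for all $J$, compatibly with order embeddings. For finite $J$, $N(J)\lea P(J)$ and $P(J)$ is $\Lambda$-saturated. Taking directed unions, the same is true of all $J$.

A type over $N(I)$ is therefore realized by some $c\in P(I)$, say $c\in P(u)$ with $u$ finite. An order embedding $\pi:J\to I$ fixing $u$ induces an embedding of $P(J)$ into $P(I)$ which fixes $c$. Thus $u$ is a support.
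\end{proof}

Finite supports let us move one index across others.

\begin{lem}\label{swap-lem}
Let $\Phi$ be a blueprint such that all types over $N(I)$ have finite supports when $|I|\le\kappa$. Let $J\cup\{t,s\}$ be a linear order of size at most $\kappa$, with $t,s\notin J$. Let $w\subseteq J$ be finite, with no point between $t$ and $s$. Then $G(w,t)\equiv_{N(J)}G(w,s)$ for each $\tau(\Phi)$-term $G$.
\end{lem}
\begin{proof}
Say $t<s$, and let $J_0$ be the part of $J$ between them. Form $I$ from $J$ by replacing $J_0$ with consecutive copies of $J_0$ indexed by $\omega+\omega^*$. Let $r$ be a new point placed between the $\omega$ part and the $\omega^*$ part, and put $x:=G(w,r)$. Let $u$ support $\gtp(x/N(I))$.

As $u$ is finite, there is a copy of $J_0$ to the left of $r$ and a copy to the right such that $u$ misses both and everything between them. Let $\iota,\iota':J\to I$ be the embeddings which use the left and the right copy respectively, and let $\bb$ enumerate $N(J)$. The map moving the left copy onto the right one, and fixing $u$ and $J\setminus J_0$, preserves order. Hence $x\iota(\bb)\equiv x\iota'(\bb)$. Now $\iota$ extends to an order embedding sending $s$ to $r$, and $\iota'$ to one sending $t$ to $r$. So
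\[
G(w,s)\bb\equiv x\iota(\bb)\equiv x\iota'(\bb)\equiv G(w,t)\bb. \qedhere
\]
\end{proof}

For the rest of this section, we assume that $\K$ has finite supports.

\begin{lem}\label{order-lem}
There is $\chi_0\in[\kappa,H_1)$ for which there is no sequence $\seq{(a_\xi,\bb_\xi):\xi<\chi_0}$, with each $a_\xi$ an element and each $\bb_\xi$ of length $\kappa$, such that
\[
a_\xi\bb_\zeta\not\equiv a_\eta\bb_\zeta\quad\text{whenever }\xi<\zeta<\eta.
\]
\end{lem}
\begin{proof}
Otherwise, for each $\alpha<(2^\kappa)^+$, take a model containing such a sequence of length $\beth_\alpha$ and distinct elements $t_\xi$, $\xi<\beth_\alpha$. Add Skolem functions, and unary functions sending $t_\xi$ to $a_\xi$ and to the entries of $\bb_\xi$. A blueprint extracted from these structures contradicts Lemma \ref{swap-lem}, with $w$ empty and $J$ a single point between $t$ and $s$.
\end{proof}

Fix such a $\chi_0$.

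\begin{lem}\label{stable-lem}
For each $\nu\ge\chi_0$, $\K$ is stable in $\lambda:=2^{2^\nu}$.
\end{lem}
\begin{proof}
Each model of size $\lambda$ has a $\nu^+$-saturated extension $M$ of size $\lambda$, so it suffices to count the types over such an $M$. There are at most $\lambda$ submodels $M_0\lea M$ of size $\nu$, and each has a universal extension of size at most $2^\nu$ inside $M$. By uniqueness, at most $\lambda$ types over $M$ do not split over a given $M_0$. So if $|\gS(M)|>\lambda$, some $\gtp(c/M)$ splits over every submodel of size $\nu$.

Build an increasing chain $\seq{N_\xi:\xi<\nu}$ of such submodels, with $a_\xi,\bb_\xi^0,\bb_\xi^1$ in $N_{\xi+1}$, so that $a_\xi\equiv_{N_\xi}c$, the $\bb_\xi^\ell$ have length $\kappa$, $\bb^0_\xi\equiv_{N_\xi}\bb^1_\xi$, and $c\bb^0_\xi\not\equiv c\bb^1_\xi$. For $\xi<\zeta<\eta$ we have $a_\xi\bb^0_\zeta\equiv a_\xi\bb^1_\zeta$ but $a_\eta\bb^0_\zeta\not\equiv a_\eta\bb^1_\zeta$. This contradicts Lemma \ref{order-lem}, with $\bb_\zeta$ a reindexing of $\bb^0_\zeta\bb^1_\zeta$.
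\end{proof}

\begin{lem}\label{realize-lem}
Let $\nu\ge\chi_0$ and let $\K$ be stable in $\lambda>2^\nu$. Let $M_0\lea M_1\lea N$ be in $\K_\lambda$, with $M_1$ universal over $M_0$. If $p\in\gS(N)$ does not split over $M_0$ and $A\lea N$ has size at most $\nu$, then $p\rest A$ is realized in $M_1$.
\end{lem}
\begin{proof}
Let $c$ realize $p$ and put $\theta:=(2^\nu)^+$. Inside $M_1$ there is a universal chain $\seq{N_\xi:\xi<\theta}$ in $\K_\lambda$ with $N_0=M_0$. Choose $a_\xi\in N_{\xi+1}$ realizing $p\rest N_\xi$, and an embedding $g_\xi:N\to N_{\xi+1}$ fixing $N_\xi$.

Suppose that no $a_\xi$ realizes $p\rest A$. By tameness, and since $\nu^\kappa<\theta$, there is one sequence $\bb$ of length $\kappa$ from $A$ with $a_\xi\bb\not\equiv c\bb$ for $\theta$ many $\xi$. Take $\xi<\zeta<\eta$ among these. As $g_\zeta$ fixes $a_\xi$, we have $a_\xi g_\zeta(\bb)\equiv a_\xi\bb$. By the choice of $a_\eta$ and nonsplitting, $a_\eta g_\zeta(\bb)\equiv cg_\zeta(\bb)\equiv c\bb$. So the pairs $(a_\xi,g_\xi(\bb))$ contradict Lemma \ref{order-lem}.
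\end{proof}

\begin{cor}\label{sat-cor}
Let $\nu\ge\chi_0$, let $\K$ be stable in $\lambda>2^\nu$, and let $\delta\le\kappa$ be regular. If the $(\lambda,\delta)$-limit is $\kappa^+$-saturated, then it is $\nu^+$-saturated.
\end{cor}
\begin{proof}
Given a type over a submodel of size at most $\nu$, extend it to the whole limit model. Then apply Lemmas \ref{vasey-lem} and \ref{realize-lem}.
\end{proof}

\section{Finite supports imply superstability below the Hanf number}

The next lemma is the heart of the paper. Below, $I+s$ is the order $I$ with a new largest point $s$.

\begin{lem}\label{key-lem}
Assume that $\K$ has finite supports. Let $\delta\le\kappa$ be regular. Let $\Phi\in\Upsilon_\kappa[\K]$ have in its vocabulary a constant $c$, unary predicates $Q_j$ for $j\le\delta$, and binary functions $F_j$ for $j<\delta$. Write $M_j(I)$ for the part of $N(I)$ in $Q_j$. Suppose that for every linear order $I$:
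\begin{enumerate}
\item $\seq{M_j(I):j\le\delta}$ is an increasing continuous chain of $\lea$-submodels of $N(I)$.
\item For $j<\delta$, the map $x\mapsto F_j(s,x)$ is a $\K$-embedding of $N(I)$ into $M_j(I+s)$ which fixes $M_j(I)$ pointwise.
\end{enumerate}
Then for some $k<\delta$, the element $F_k(t,c)$ of $M_k(\{t\})$ has the same type as $c$ over $M_\delta(\emptyset)$.
\end{lem}
\begin{proof}
Let $D=\{s_i:i<\delta\}$ be ordered so that $s_0>s_1>\cdots$, and put $D_j:=\{s_i:j\le i<\delta\}$. Let $I$ consist of $\omega$ consecutive new copies of $D$. For $j\le\delta$, let $I_j$ be $I$ followed by $D_j$. Thus $I_\delta=I$ and $I_j=I_{j+1}+s_j$. We work in $N(I_0)\lea\sea$.

\underline{Step 1: composing the maps.} Fix $k<\delta$. By recursion on $j\in[k,\delta]$ we define embeddings $e_{k,j}:M_j(I_j)\to M_k(I_k)$ such that
\begin{equation}\label{agree}
e_{k,j}\text{ and }e_{k,i}\text{ agree on }M_i(I_j)\text{ whenever }k\le i\le j.
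\end{equation}
Let $e_{k,k}$ be the identity, and let $e_{k,j+1}(x):=e_{k,j}(F_j(s_j,x))$. By hypothesis (2) for the order $I_{j+1}$, this is an embedding and \eqref{agree} is preserved. For limit $j$, the model $M_j(I_j)$ is the union of the chain $\seq{M_i(I_j):k\le i<j}$. We let $e_{k,j}$ be the union of the maps $e_{k,i}\rest M_i(I_j)$, which are compatible by \eqref{agree}.

By \eqref{agree}, $e_{k,j}(x)$ is computed as follows. As long as $x\notin Q_k$, find the $i\ge k$ with $x\in Q_{i+1}\setminus Q_i$ and replace $x$ by $F_i(s_i,x)$. The successive values of $i$ decrease, so this stops after finitely many steps. Put $e:=e_{0,\delta}$. From this description we read off:
\begin{itemize}
\item[(a)] $e=e_{0,k}\circ e_{k,\delta}$, and $e_{k,\delta}$ fixes $M_k(I)$ pointwise.
\item[(b)] $e_{k,\delta}$ maps $M_\delta(\emptyset)$ into $M_k(D_k)$.
\item[(c)] Let $\pi:D\to I_0$ be an order embedding which fixes each $s_i$ with $i<k$ and maps $D_k$ into $I$. Then $\pi(e_{0,k}(x))=e_{0,k}(\pi(x))$ for all $x\in M_k(D_k)$.
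\end{itemize}

\underline{Step 2: using a support.} Let $\ba$ enumerate $M_\delta(\emptyset)$. Extend $e$ to an automorphism $\hat e$ of $\sea$, and let $u\subseteq I_0$ support $\gtp(\hat e(c)/N(I_0))$. Choose $k<\delta$ with $u\cap D_k=\emptyset$.

There is room in $I$ above $u\cap I$ for points $t<s$ with a copy $J$ of $D_k$ between them. Let $\pi$ map $D_k$ isomorphically onto $J$ and fix $(u\cap I)\cup(D\setminus D_k)$ pointwise. Then $\pi$ preserves order and fixes $u$. Put
\[
\ba':=e_{k,\delta}(\ba),\qquad \bb:=\pi(\ba').
\]
By (b), $\ba'$ lies in $M_k(D_k)$ and $\bb$ lies in $M_k(J)$. By (a) and (c),
\[
\pi(e(\ba))=\pi(e_{0,k}(\ba'))=e_{0,k}(\bb)=e(\bb).
\]
Since $e(\ba)$ lies in $N(D)$ and $u$ is a support, $\hat e(c)e(\ba)\equiv\hat e(c)e(\bb)$. Applying $\hat e^{-1}$, we get $c\ba\equiv c\bb$.

\underline{Step 3: replacing $c$.} Write $c_r:=F_k(r,c)\in M_k(\{r\})$ for $r\in I$. We claim that
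\[
c\bb\equiv c_s\bb\equiv c_t\bb\equiv c_t\ba'\equiv c_t\ba.
\]
The first equivalence holds because $x\mapsto F_k(s,x)$ is an embedding on $N(J)$ fixing $M_k(J)$. The second is Lemma \ref{swap-lem}. The third comes from the order isomorphism between $\{t\}\cup J$ and $\{t\}\cup D_k$. The last holds because $e_{k,\delta}$ fixes $c_t$ and sends $\ba$ to $\ba'$. With Step 2, this gives $c\ba\equiv c_t\ba$.
\end{proof}

\begin{thm}\label{hanf-thm}
Let $\K$ be an $\LS(\K)$-tame AEC with a monster model. The following are equivalent:
\begin{enumerate}
\item $\K$ is $\lambda$-superstable for some $\lambda\ge\LS(\K)$.
\item $\K$ has finite supports.
\item $\K$ is $\lambda$-superstable for some $\lambda\in[\LS(\K),H_1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma \ref{fs-lem}. Assume (2). Let $\chi_0$ be as in Lemma \ref{order-lem}, and let $S$ be the set of stability cardinals in $(\kappa,H_1)$. By Lemma \ref{stable-lem}, $S$ is unbounded in $H_1$. As $\cf(H_1)>\kappa$, Lemma \ref{vasey-lem} reduces (3) to proving the following for each regular $\delta\le\kappa$:
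\begin{itemize}
\item[$(*)_\delta$] For all large enough $\lambda\in S$, the $(\lambda,\delta)$-limit is $\kappa^+$-saturated.
\end{itemize}
Suppose that $\delta$ is the least counterexample. For each $\alpha<(2^\kappa)^+$ we build a structure $\mathcal A_\alpha$.

Put $\nu:=\beth_\alpha+\chi_0$. Choose $\lambda\in S$ above $2^\nu$ such that the $(\lambda,\delta)$-limit is not $\kappa^+$-saturated, while the $(\lambda,\delta')$-limit is $\kappa^+$-saturated for each regular $\delta'<\delta$. Let $\seq{M_j:j\le\delta}$ be an increasing continuous chain in $\K_\lambda$ in which $M_0$ is a $(\lambda,\nu^+)$-limit and each $M_{j+1}$ is a $(\lambda,\nu^+)$-limit over $M_j$. Then \emph{every $M_j$ with $j<\delta$ is $\nu^+$-saturated}: for limit $j$, this is Corollary \ref{sat-cor} applied to $\cf(j)$. On the other hand, there are $A\lea M_\delta$ of size $\kappa$, an extension $N$ of $M_\delta$, and $c\in N$ such that $M_\delta$ omits $\gtp(c/A)$.

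Expand $N$ by constants for $c$ and the elements of $A$, predicates $Q_j$ for the $M_j$, and Skolem functions for $N$ and for each $M_j$, $j\le\delta$. By recursion on $\xi<\nu$, choose:
\begin{itemize}
\item $B_\xi\lea N$, the substructure of this expansion generated by the elements $t_\zeta$ and the ranges of the maps $\rho_{j,\zeta}$, for $\zeta<\xi$ and $j<\delta$;
\item an element $t_\xi\in N\setminus B_\xi$;
\item for each $j<\delta$, an embedding $\rho_{j,\xi}:B_\xi\to M_j$ fixing $B_\xi\cap M_j$ pointwise.
\end{itemize}
This is possible because $\|B_\xi\|\le\nu<\lambda$ and $M_j$ is $\nu^+$-saturated. Define $F_j(t_\xi,x):=\rho_{j,\xi}(x)$ for $x\in B_\xi$, and $F_j(y,x):=x$ in all other cases. Let $\mathcal A_\alpha$ be the resulting structure, with the sequence $\seq{t_\xi:\xi<\nu}$. Its vocabulary has size $\kappa$ and does not depend on $\alpha$.

Since $t_\zeta\in B_\xi$ only for $\zeta<\xi$, each $B_\xi$ is closed under the $F_j$. So the substructure $B$ of $\mathcal A_\alpha$ generated by finitely many $t_\zeta$, $\zeta<\xi$, lies in $B_\xi$. If $B'$ is generated by $B$ and $t_\xi$, then $x\mapsto F_j(t_\xi,x)$ maps $B$ into $B'\cap M_j$ and fixes $B\cap M_j$. It is a $\K$-embedding into $B'\cap M_j$, by coherence.

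Extract $\Phi\in\Upsilon_\kappa[\K]$ from the $\mathcal A_\alpha$. By the previous paragraph and the choice of Skolem functions, hypotheses (1) and (2) of Lemma \ref{key-lem} hold for finite $I$. Taking directed unions, they hold for all $I$. So for some $k<\delta$, the element $F_k(t,c)$ of $M_k(\{t\})$ has the same type as $c$ over the constants naming $A$. But $\EM(\{t\},\Phi)$ is isomorphic to a substructure of some $\mathcal A_\alpha$, and this substructure is a $\lea$-submodel. Hence in that $\mathcal A_\alpha$ an element of $M_k$ realizes $\gtp(c/A)$, a contradiction.
\end{proof}

\section{Superstability implies solvability with no cardinal jump}

Until the statement of Theorem \ref{solv-thm}, we assume:

\begin{hypothesis}
$\K$ is $\kappa$-superstable.
\end{hypothesis}

By Lemma \ref{fs-lem}, the results of Section 3 apply. The plan is to build a large blueprint whose terms realize nonsplitting extensions, and then to cut its vocabulary down to size $\kappa$.

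A \emph{base} is a triple $\q=(M_0,M_1,q)$, where $M_0\lea M_1$ are in $\K_\kappa$, $M_1$ is universal over $M_0$, and $q\in\gS(M_1)$ does not split over $M_0$. It \emph{lies in} $N$ if $M_1\lea N$. The following extension property is known (compare \cite{vfork,vv}), but we include a proof in the form needed.

\begin{lem}\label{ext-lem}
If $\q=(M_0,M_1,q)$ lies in $N$, then $q$ has a unique extension to $N$ which does not split over $M_0$. We denote it by $\q|N$.
\end{lem}
\begin{proof}
Uniqueness and the case $\|N\|=\kappa$ are Fact \ref{split-fact}. We use induction on $\lambda:=\|N\|>\kappa$. Fix $c$ realizing $q$. Build a continuous universal chain $\seq{N_i:i\le\lambda}$ with $N_0=M_1$ and $\|N_i\|=\kappa+|i|$, such that no $\gtp(c/N_i)$ splits over $M_0$. At successors, take any universal extension $N'$ of $N_i$ of the same size. The type $\q|N'$ exists by induction and extends $\gtp(c/N_i)$, so we can move $N'$ over $N_i$ to make $c$ realize it.

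Let $i$ be a limit. If $\cf(i)>\kappa$, a witness to splitting over $M_0$ would lie in an earlier model. Otherwise, by transitivity it suffices that $\gtp(c/N_i)$ does not split over some $N_j$, $j<i$. If $\|N_j\|=\|N_i\|$ for some $j<i$, this holds by Fact \ref{ss-fact}(1). If not, $i$ is a singular cardinal and $N_i$ is the union of the saturated models $N_{\theta^+}$, $\kappa\le\theta<i$. Then $N_i$ is saturated by Fact \ref{ss-fact}(3), and Lemma \ref{vasey-lem} applies.

Similarly $N_\lambda$ is saturated. Embed $N$ into it over $M_1$ and pull back the type of $c$.
\end{proof}

Put $\Lambda:=(2^{\chi_0})^+$, so $\Lambda^\kappa=\Lambda$.

\begin{lem}\label{big-lem}
There is $\Psi\in\Upsilon_\Lambda[\K]$ and a vocabulary $\tau_0$ of size $\kappa$, with $\tau\subseteq\tau_0\subseteq\tau(\Psi)$, such that the models $P(I):=\EM_\tau(I,\Psi)$ satisfy:
\begin{enumerate}
\item Each subset of $P(I)$ closed under the functions of $\tau_0$ is a $\lea$-submodel.
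\item Each $P(u)$, $u$ finite, is saturated of size $\Lambda$.
\item For each finite $u$ and each base $\q$ lying in $P(u)$, there is a term $G_\q$ such that $G_\q(u,s)$ realizes $\q|P(v)$ whenever $v\supseteq u$ is finite, $s\notin v$, and $s$ is above all points of $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\theta:=h(\Lambda)$ and let $P$ be $\theta^+$-saturated. Expand $P$ by Skolem functions for $\K$, which together with $\tau$ form $\tau_0$, and by $\Lambda$ Skolem functions for $\Ksat{\Lambda}$. We define elements $t_\xi$, $\xi<\theta$, and $(n+1)$-ary functions $G_{n,i}$, for $n<\omega$ and $i<\Lambda$. Except on increasing tuples of the $t_\xi$, we put $G_{n,i}(\bar x,y):=y$.

At stage $\xi$, let $B_\xi$ be the closure under the Skolem functions of the earlier $t_\zeta$ and the values of the $G_{n,i}$ chosen earlier. Then $\|B_\xi\|\le\theta$. Pick $t_\xi\notin B_\xi$. As no later $t_\eta$ will lie in $B_\xi$ either, the $G_{n,i}$ are already determined on $B_\xi$, and it is closed under them. So for each increasing $n$-tuple $\bar t$ of earlier $t_\zeta$, the substructure generated by $\bar t$ in the full vocabulary is determined, and has size $\Lambda$. List the bases lying in it as $\seq{\q_{\bar t,i}:i<\Lambda}$. We fix one listing for each isomorphism type of a structure with named generators, so that isomorphisms respecting the generators respect the listings. Let $G_{n,i}(\bar t,t_\xi)\in P$ realize $\q_{\bar t,i}|B_\xi$.

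Extract $\Psi$. Clauses (1) and (2) come from the Skolem functions. Given $u$ and $\q$, let $G_\q:=G_{|u|,i}$, where $i$ is an index of $\q$ in the listing for $\EM(u,\Psi)$. By construction, (3) holds when $s$ is above all of $v$. The general case follows by Lemmas \ref{fs-lem} and \ref{swap-lem}, with $J=v$ and $w=u$.
\end{proof}

We now choose an increasing continuous chain $\seq{\tau_\xi:\xi<\kappa^+}$ of subvocabularies of $\tau(\Psi)$ of size $\kappa$, starting with $\tau_0$. Let $M_\xi(I)\lea P(I)$ be generated by $I$ using the functions of $\tau_\xi$. We require the following for each $\xi$, each finite $u$, and each base of the form $\q=(M_\zeta(u),M_\xi(u),q)$ with $\zeta<\xi$:
\begin{itemize}
\item[(R1)] $M_{\xi+1}(u)$ is universal over $M_\xi(u)$.
\item[(R2)] Some element of $M_{\xi+1}(u)$ realizes $\q|M_\xi(v)$ for all finite $v\supseteq u$.
\item[(R3)] $G_\q$ is a $\tau_{\xi+1}$-term.
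\end{itemize}
There are countably many $u$ up to isomorphism and, by stability, at most $\kappa$ such bases. So it is enough to find the required elements in $P(u)$, and then to add the symbols occurring in their terms. For (R1), use stability in $\kappa$ and the saturation of $P(u)$.

For (R2), regard $u$ as a subset of $\mathbb Q$. By uniqueness of saturated models, $P(u)$ is a $(\Lambda,\Lambda)$-limit over a model containing $M_\zeta(u)$. Lemma \ref{realize-lem}, applied to $\q|P(\mathbb Q)$, gives $y\in P(u)$ realizing $\q|M_\xi(\mathbb Q)$. Any finite $v\supseteq u$ embeds into $\mathbb Q$ over $u$, and the induced map fixes $P(u)$. Thus $y$ realizes $\q|M_\xi(v)$.

For a limit ordinal $\xi<\kappa^+$ and a linear order $I$, consider:
\begin{itemize}
\item[$\mathrm B(\xi,I)$:] Each type over $M_\xi(I)$ does not split over some $M_\zeta(u)$, with $\zeta<\xi$ and $u\subseteq I$ finite.
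\item[$\mathrm U(\xi,I)$:] $M_\xi(I)$ is universal over $M_\zeta(I)$ for all $\zeta<\xi$.
\end{itemize}

\begin{lem}\label{local-lem}
Assume $\mathrm B(\xi,I)$.
\begin{enumerate}
\item Types over $M_\xi(I)$ which agree on $M_\xi(v)$ for all finite $v\subseteq I$ are equal.
\item $M_{\xi+1}(I)$ realizes every type over $M_\xi(I)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The two types do not split over a common $M_\zeta(v)$, and $M_\xi(v)$ is universal over $M_\zeta(v)$ by (R1). Apply uniqueness.

(2) If $p$ does not split over $M_\zeta(u)$, then $\q:=(M_\zeta(u),M_\xi(u),p\rest M_\xi(u))$ is a base and $p=\q|M_\xi(I)$. By (1), the element given by (R2) realizes $p$.
\end{proof}

\begin{lem}\label{induction-lem}
There is a limit $\xi<\kappa^+$ such that $\mathrm B(\xi,I)$ holds for every $I$ of size at least $\kappa$.
\end{lem}
\begin{proof}
For a cardinal $\nu\le\kappa$, possibly finite, let $E_\nu$ be the set of limit $\xi<\kappa^+$ such that $\mathrm B(\xi,I)$ and $\mathrm U(\xi,I)$ hold for all $I$ of size $\nu$. We show by induction on $\nu$ that $E_\nu$ is unbounded. For finite $\nu$ it contains every limit ordinal below $\kappa^+$, by (R1) and superstability.

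Let $\nu$ be infinite. Let $R$ be the set of suprema of strictly increasing sequences $\seq{\xi_\alpha:\alpha<\nu}$ with $\xi_\alpha\in E_{|\alpha|}$. By the induction hypothesis, $R$ meets every club in $\kappa^+$.

We claim that $\mathrm B(\xi,I)$ holds if $\xi\in R$ and $|I|=\nu$. Enumerate $I$ in order type $\nu$, and let $I_\alpha$ consist of the first $\alpha$ points listed. Put $N_\alpha:=M_{\xi_\alpha}(I_\alpha)$. By $\mathrm U(\xi_{\alpha+1},I_{\alpha+1})$, these models form a universal chain in $\K_\kappa$, and its union is $M_\xi(I)$. So a given $p\in\gS(M_\xi(I))$ does not split over some $N_\alpha$. By $\mathrm B(\xi_{\alpha+1},I_{\alpha+1})$, the type $p\rest N_{\alpha+1}$ does not split over some $M_\zeta(u)$, where $u\subseteq I_{\alpha+1}$ is finite and we may take $\xi_\alpha\le\zeta<\xi_{\alpha+1}$. The model $M_\zeta(I_{\alpha+1})$ contains both $N_\alpha$ and $M_\zeta(u)$, and $N_{\alpha+1}$ is universal over it. By transitivity, $p$ does not split over $M_\zeta(u)$. This proves the claim.

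By the claim, Lemma \ref{local-lem}(2) and Fact \ref{limit-fact}(1), if $|I|=\nu$ and $R$ has $\kappa$ points between $\zeta$ and $\xi$, then $M_\xi(I)$ is universal over $M_\zeta(I)$. So for a club of $\xi$, $\mathrm U(\xi,I)$ holds for all $I$ of size $\nu$. The intersection of this club with $R$ is unbounded and contained in $E_\nu$. This completes the induction.

Now take $\xi\in E_\kappa$ and $|I|\ge\kappa$. Suppose that $p\in\gS(M_\xi(I))$ splits over every $M_\zeta(u)$. The witnesses can be taken of size $\kappa$. Closing off in $\omega$ steps, find $I'\subseteq I$ of size $\kappa$ such that $M_\xi(I')$ contains witnesses for all $\zeta<\xi$ and all finite $u\subseteq I'$. Then $p\rest M_\xi(I')$ contradicts $\mathrm B(\xi,I')$.
\end{proof}

\begin{thm}\label{solv-thm}
Let $\K$ be an $\LS(\K)$-tame AEC with a monster model, and let $\K$ be $\mu$-superstable. There is $\Phi\in\Upsilon_\mu[\K]$ such that $\EM_\tau(J,\Phi)$ is saturated for every linear order $J$ of size greater than $\mu$. In particular, $\Phi$ witnesses $(\lambda,\mu)$-solvability for all $\lambda>\mu$.
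\end{thm}
\begin{proof}
Replacing $\K$ by $\K_{\ge\mu}$, we may assume that $\mu=\kappa$. Take $\xi$ from Lemma \ref{induction-lem} and write $M(I):=M_\xi(I)$. Order $\omega\times J$ lexicographically, so that it consists of $\omega$ consecutive copies of $J$. There is $\Phi\in\Upsilon_\kappa[\K]$ with $\EM_\tau(J,\Phi)=M(\omega\times J)$ for all $J$. Indeed, take the points $(0,t)$ as the indiscernibles, and add to $\tau_\xi$, for each $n$, a unary function sending each $(0,t)$ to $(n,t)$ and fixing everything else.

Let $|J|>\kappa$. A submodel of $M(\omega\times J)$ of size less than $|J|$ is contained in $M(I)$, where $I=\omega\times J_0$ for some $J_0\subseteq J$ with $\kappa\le|J_0|<|J|$. So it suffices to realize a given $p\in\gS(M(I))$. By $\mathrm B(\xi,I)$, $p$ does not split over some $M_\zeta(u)$. Then $p=\q|M(I)$ for the base
\[
\q:=(M_\zeta(u),M_{\zeta+1}(u),p\rest M_{\zeta+1}(u)).
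\]
Choose $t\in J\setminus J_0$, and $n$ so large that $s:=(n,t)$ is above $u$. By (R3), and since $\xi$ is a limit, $G_\q(u,s)$ lies in $M(\omega\times J)$. By Lemma \ref{big-lem}(3), it realizes $p\rest M(v)$ for all finite $v\subseteq I$. By Lemma \ref{local-lem}(1), it realizes $p$.

Finally, saturated models of size greater than $\mu$ are superlimit by Fact \ref{ss-fact}(3).
\end{proof}

\section{Comparing the thresholds}\label{main-sec}

Theorem \ref{solv-thm} and Fact \ref{shvi} give the solvability spectrum.

\begin{cor}\label{spectrum-cor}
Let $\K$ be an $\LS(\K)$-tame AEC with a monster model, and let $\LS(\K)\le\mu<\lambda$. Then $\K$ is $(\lambda,\mu)$-solvable if and only if $\mu\ge\sigma(\K)$. Hence $(\lambda,\mu)$-solvability for some $\lambda>\mu$ implies $(\lambda,\mu)$-solvability for all $\lambda>\mu$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{main-cor}]
We first check the positive statements. If $\lambda\ge\sigma$, then $(1)_\lambda$, $(3)_\lambda$ and $(7)_\lambda$ hold by Fact \ref{ss-fact}(1),(2). If $\lambda>\sigma$, Fact \ref{ss-fact}(3) gives $(4)_\lambda$ and $(5)_\lambda$. It also gives $(2)_\lambda$, since the saturated models form a skeleton of $\K_\lambda$. By Corollary \ref{spectrum-cor}, $(6)_\lambda$ is equivalent to $\lambda>\sigma$, and one can take $\mu=\sigma$.

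Conversely, $(1)_\lambda$ implies $\lambda\ge\sigma$ by definition. Assume $(3)_\lambda$. The existence of a limit model gives stability in $\lambda$. Every limit model of size $\lambda$ is isomorphic to the $(\lambda,\kappa^+)$-limit, hence is $\kappa^+$-saturated. So $(1)_\lambda$ holds by Lemma \ref{vasey-lem}. Each of $(2)_\lambda$ and $(4)_\lambda$ implies $(3)_\lambda$, by \cite[Facts 2.14 and 2.8]{gv}.

Assume $(5)_\lambda$, and let $\K$ be stable in $\mu\ge\kappa$. Then $\K$ is stable in every $\theta=\theta^\mu$ \cite[6.4]{tameone}, and so in the regular cardinal $\theta:=(2^{\lambda+\mu})^+$. Each limit model of size $\theta$ is the union of a chain of $(\theta,\theta)$-limits, which are saturated. It is therefore $\lambda$-saturated, and $\sigma\le\theta$ by Lemma \ref{vasey-lem}. Finally, $(7)_\lambda$ implies $\sigma<\infty$ by \cite[Corollary 4.24]{vstab}.

Thus each of the seven statements, at any $\lambda>\LS(\K)$, implies $\sigma<\infty$. By Theorem \ref{hanf-thm}, it implies $\sigma<H_1$.
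\end{proof}

\section{Future work}\label{future-sec}

One cardinal remains undecided in the comparison of thresholds.

\begin{question}
Suppose that $\LS(\K)<\sigma(\K)<\infty$. Must $(2)_\lambda$, $(4)_\lambda$ and $(5)_\lambda$ hold at $\lambda=\sigma(\K)$?
\end{question}

For a superstable class, $\lambda(\K)\le\sigma(\K)$, so Theorem \ref{hanf-thm} gives for $\sigma(\K)$ the same bound that is known for the first stability cardinal. Morley's method says nothing about the distance between the two.

\begin{question}
If $\sigma(\K)<\infty$, is $\sigma(\K)\le\lambda(\K)^+$?
\end{question}

Finally, the proof of Theorem \ref{hanf-thm} treats the cofinalities in increasing order. It needs the models at limit stages of a chain to be highly saturated in order to define the maps $F_j$. This is not available in a strictly stable class, where we do not know whether Vasey's cardinal $\lambda'(\K)$ must be below $H_1$.

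\end{document}
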